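\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.5in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\nodd}{n_{\mathrm{odd}}}

\begin{document}
\title{Ergodic Measures in Strata via Baire Category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bestvina, Chaika and Hensel
on the largest number of ergodic measures in a stratum of geodesic
laminations. One argument covers all strata.
\end{abstract}

\section{Introduction}

A minimal dynamical system can have several ergodic measures, and it
is natural to ask how far its topology limits their number. This
article concerns that question for geodesic laminations on an oriented
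hyperbolic surface of genus $g$ and finite area, possibly with
punctures. A measured lamination is \emph{filling} if each
complementary region is an ideal polygon or a once-punctured ideal
polygon. Ergodic transverse measures are always counted up to scale.

\smallskip The subject began with flows on surfaces and interval
exchanges, which correspond to orientable laminations. In that case
Katok \cite{Katok} bounded the number of ergodic measures by $g$ (see
also Veech \cite{Veech}), and examples with $g$ measures are due to
Sataev \cite{Sat}. Without orientability, the bound on a closed
surface is $3g-3$. This was proved by Levitt \cite{LevThesis} and
again by Lenzhen and Masur \cite{LM}, and it is sharp by work of Gabai
\cite[Section 9]{Gab}.

Two filling laminations lie in the same \emph{stratum} if they have
the same types of complementary regions, with multiplicity, and are
both orientable or both nonorientable. Fickenscher \cite{Fic} found
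examples with $g$ measures in all orientable strata. Bestvina, Chaika
and Hensel then settled the general case, and our purpose is to give a
simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{BCH}}]\label{thm:main}
  Suppose that exactly $\nodd$ complementary regions of a filling
  measured lamination $\lambda$ have an odd number of sides, and put
  \[
    k=\begin{cases}
      g+\frac12\nodd-1 & \text{if $\lambda$ is nonorientable,}\\
      g & \text{if $\lambda$ is orientable.}
    \end{cases}
  \]
  Then $\lambda$ has at most $k$ ergodic measures, and some lamination
  in the stratum of $\lambda$ has exactly $k$.
\end{thm}

\subsubsection*{Outline of proof}

We work throughout with a single train track, built from $\lambda$.
Its weight space has an alternating form of rank $2k$. The upper bound
is Katok's argument, applied in the orientation cover as Levitt did.
We include it in Section~\ref{sec:upper}.

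The difficulty lies in attaining the bound. In \cite{BCH} this is done
by constructing two multicurves with a triangular intersection pattern
in each stratum, using building blocks, surgeries, an induction on the
genus and several exceptional cases. These curves are then fed into a
theorem on infinite matrix products. We need neither step, nor the
list of nonempty strata. In exchange, our examples are not explicit.

Instead we consider all $k$-tuples of disjoint curves that belong to a
fully carried multicurve and are independent modulo the kernel of the
form. In Section~\ref{sec:config} we show that such tuples exist, and
that any of them can be moved off a given hyperplane by a projectively
small change of one curve. In Section~\ref{sec:measures}, Baire's
theorem gives a limit of tuples whose span has dimension $k$ and lies
in no rational hyperplane. This limit consists of $k$ independent
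measures on a lamination in the right stratum.

Several ingredients have earlier sources. The maximality argument
that produces one tuple (Lemma~\ref{lem:lagrangian}) is that of Forni
\cite[Section 4]{Forni}; see Trevi\~no \cite{Tre} for the
nonorientable case and Wright \cite[Theorem 1.10]{Wright} for orbit
closures. Exchanging one curve at a time for a highly twisted one is
the method of \cite{Gab} and \cite{BLMR}, and twisting within a train
track is familiar from \cite{Pen}. Excluding saddle connections by
irrationality goes back to Keane \cite{Keane}. What we add is the
approximation statement in Theorem~\ref{thm:config} and its use in a
category argument.

\subsubsection*{Open questions}

Two of the questions in \cite{BCH} lie close to this method.

\begin{ques}
  Theorem~\ref{thm:realise} attains the bound on each of the tracks
  built in Section~\ref{sec:upper}. These come with a closed
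  transversal, which is used in Lemma~\ref{lem:transversal}. What
  happens for an arbitrary filling recurrent track?
\end{ques}

\begin{ques}
  Does Theorem~\ref{thm:config} have an analogue in a
  $GL(2,\R)$-orbit closure, with $k$ equal to the rank? The obstacle
  is that shearing a single cylinder may leave the orbit closure.
\end{ques}

\section{Upper Bounds}\label{sec:upper}

The goal of this section is the first half of Theorem~\ref{thm:main}.
The notation set up on the way is used for the rest of the article.

\begin{thm}\label{thm:upper}
  The transverse measures on $\lambda$ span a vector space of
  dimension at most $k$.
\end{thm}

Projectively distinct ergodic measures are mutually singular, and so
linearly independent. By ergodic decomposition, the dimension in the
theorem is therefore the number of ergodic measures.

\subsection{The train track}

Let $S$ be the closed surface obtained by filling in the punctures.
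For a measured foliation on $S$, let $\Sigma\neq\emptyset$ be the set
of singularities and punctures. Points of $\Sigma$ with one or two
prongs are allowed only at punctures. A \emph{connection} is a leaf
with both ends in $\Sigma$. We use two classical facts; see
\cite{Lev,FLP,Keane}.
\begin{enumerate}[label=(\Alph*)]
\item Collapsing the complementary regions turns a filling measured
  lamination into a measured foliation without connections, and every
  such foliation arises in this way. A region with $p$ sides becomes a
  point of $\Sigma$ with $p$ prongs. Orientability and the cone of
  transverse measures are preserved.
\item If there are no connections, then every half-leaf that does not
  end in $\Sigma$ is dense. In particular, transverse measures have no
  atoms.
\end{enumerate}

Let $\F$ be the foliation corresponding to $\lambda$. Take a leaf
segment that leaves a short transverse arc and returns to it in the
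same direction. Closing it up and tilting it slightly gives a closed
curve $\gamma\subset S\smallsetminus\Sigma$ transverse to $\F$, which
we may take to have finitely many double points. Choose an arc of
$\gamma$ free of double points, and let $I$ be the subarc between the
first two points at which some fixed prong meets it.

Extend every prong until it first meets the interior of $I$, and let
$\Gamma$ be the union of these segments. It is a disjoint union of
stars centred on $\Sigma$, and it contains the endpoints of $I$. As
usual, $\Gamma\cup I$ cuts $S$ into finitely many foliated rectangles,
with vertical sides in $\Gamma$ and horizontal sides in $I$. Let
$\tau$ be the train track with one switch, at $I$, and one branch for
each rectangle. It is a deformation retract of
$S\smallsetminus\Sigma$.

A \emph{weight} assigns a real number to each rectangle, so that the
sums along the two sides of $I$ agree. Let $W$ be the vector space of
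weights. Given a positive weight $w$, slit $S$ along $I$, rescale each
rectangle $e$ to have width $w(e)$, and reglue the slit isometrically.
This gives a measured foliation $\F_w$ on $S$. It has the same set
$\Sigma$, the same numbers of prongs and the same orientability as
$\F$, and $\gamma$ is still transverse to it. By (A), if $\F_w$ has no
connections then it defines a lamination in the stratum of $\lambda$.

\subsection{The intersection form}

Let $\hat S\to S$ be the double cover on which the leaves are
oriented. It is the same for all $\F_w$, is branched at the $\nodd$
odd points of $\Sigma$, and is disconnected exactly when $\lambda$ is
orientable. Hats will denote preimages. The deck involution $\iota$
preserves the orientation of $\hat S$ and reverses that of the leaves.
A weight $v$ lifts to a $1$-cycle $\hat v$ on the oriented graph
$\hat\tau$, and this identifies
\[ W=H_1(\hat\tau;\R)^-=H_1(\hat S\smallsetminus\hat\Sigma;\R)^-, \]
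where the superscript denotes the $(-1)$-eigenspace of $\iota$. Using
algebraic intersection numbers, put
\[ \Omega(u,v)=\tfrac12\,\hat u\cdot\hat v,\qquad K=\ker\Omega. \]

The map $W\to H_1(\hat S;\R)^-$ is onto. The intersection form on its
target is nondegenerate, since the two eigenspaces of $\iota$ are
orthogonal. Hence $W/K\cong H_1(\hat S;\R)^-$. The $(+1)$-eigenspace
is $H_1(S;\R)$, and $\chi(\hat S)=4-4g-\nodd$, so
\begin{equation}\label{eq:rank}
  \dim W/K=b_1(\hat S)-2g=2g+\nodd+2b_0(\hat S)-4=2k.
\end{equation}

Let $\nu$ be a signed transverse measure on $\F_w$ without atoms.
Measuring the rectangles gives a weight $[\nu]\in W$. We integrate
$\nu$ along paths in $\hat S$, counting it positively where the path
crosses the leaves from left to right. The integral depends only on
the homotopy class relative to the endpoints. For every $1$-cycle
$\alpha$ of $\hat S$ relative to $\hat\Sigma$ we have
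\begin{equation}\label{eq:period}
  \int_\alpha\nu=\alpha\cdot\widehat{[\nu]}.
\end{equation}
Indeed, this is clear for the arcs dual to the branches of $\hat\tau$,
and these generate the relative homology.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Let $M$ be the span of the transverse measures on $\F$. By
  \eqref{eq:rank}, it suffices to show that $\nu\mapsto[\nu]$ embeds
  $M$ in $W/K$ as an isotropic subspace.

  If $[\nu]\in K$, then by \eqref{eq:period} the integral of $\nu$
  over every loop in $\hat S$ vanishes. So $\nu$ has a continuous
  primitive on $\hat S$, which is constant along leaves. By (B) it is
  constant on each component of $\hat S$, and $\nu=0$.

  Now let $\mu,\nu\in M$, and let $T$ be the first return map of the
  oriented leaves to $\hat I$. Choose a base point in each of the two
  arcs of $\hat I$, and for $x\in\hat I$ let $f(x)$ be the integral of
  $\nu$ along $\hat I$ from the base point to $x$. For a rectangle $e$
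  of $\hat S$, let $\alpha_e$ run along $\hat I$ from a base point to
  a point $x$ on the bottom of $e$, up the leaf to $Tx$, and along
  $\hat I$ to a base point. Then $\int_{\alpha_e}\nu=f(x)-f(Tx)$ for
  every such $x$, and the cycle $\sum_e\mu(e)\alpha_e$ represents
  $\widehat{[\mu]}$. Since $\mu$ is $T$-invariant, \eqref{eq:period}
  gives
  \[ 2\,\Omega([\mu],[\nu])=\int_{\hat I}(f-f\circ T)\,d\mu=0.\qedhere \]
\end{proof}

\section{Lagrangian Configurations}\label{sec:config}

For a positive weight $w$, let $N_w$ be the surface $S$ with the
foliation $\F_w$, cut open along $\Gamma$. We make it Euclidean by
giving every rectangle height $1$. A closed curve in the interior of
$N_w$ is \emph{carried} if it is transverse to the horizontal
direction. Counting its passages through the rectangles gives a
weight, which we denote by the same letter as the curve. A carried
curve $c$ has two closed lifts. If $\tilde c$ is one of them, oriented
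upwards, then $\hat c=\tilde c-\iota_*\tilde c$, and so
\begin{equation}\label{eq:curve}
  \Omega(c,v)=\tilde c\cdot\hat v\qquad\text{for all }v\in W.
\end{equation}

Call a weight $m$ \emph{full} if its entries are positive integers.
Full weights exist, because $W$ is defined over $\mathbb Q$ and
contains a positive weight. If $m$ is full, then $N_m$ decomposes into
vertical annuli of width $1$. The weights of their core leaves are the
\emph{components} of $m$. They are pairwise $\Omega$-orthogonal, and
$m$ is their sum, with multiplicities. Any disjoint union of simple
carried curves with total weight $m$ has these same components, since
there is only one way to join its strands across $I$ without crossings.

A \emph{Lagrangian configuration} is a tuple $(c_1,\dots,c_k)$ of
components of one full weight that are linearly independent in $W/K$.
For a nonzero weight $c\geq0$ write $\bar c=c/\sum_e c(e)$. This
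section is devoted to the following result.

\begin{thm}\label{thm:config}
  Lagrangian configurations exist. Moreover, let $(c_1,\dots,c_k)$ be
  one, and let $\ell$ be a nonzero linear functional on $W$. Then for
  some $i$ there are curves $b$, with $\bar b$ arbitrarily close to
  $\bar c_i$, such that $\ell(b)\neq0$ and replacing $c_i$ by $b$
  gives a Lagrangian configuration.
\end{thm}

We begin with two consequences of the existence of $\gamma$. The
second will be used in Section~\ref{sec:measures}.

\begin{lemma}\label{lem:transversal}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item No component of a full weight lies in $K$.
  \item If a positive weight $w$ lies in no rational hyperplane of
    $W$, then $\F_w$ has no connections.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Orient the preimage of $\gamma$ so that it crosses the leaves from
  left to right. The involution $\iota$ reverses this orientation, so
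  the resulting homology class is $\hat\eta$ for some $\eta\in W$.
  Let $\alpha$ be a lift of a closed leaf or of a connection of some
  $\F_w$. It meets $\hat I\subset\hat\gamma$, and all its crossings
  with $\hat\gamma$ have the same sign. Thus
  $\alpha\cdot\hat\eta\neq0$.

  For a closed leaf $c$ this says that $\Omega(c,\eta)\neq0$, which
  proves (i). For a connection it says that the rational functional
  $v\mapsto\alpha\cdot\hat v$ is nonzero. This functional vanishes at
  $w$ by \eqref{eq:period}, because $\alpha$ runs along a leaf. This
  proves (ii).
\end{proof}

The next lemma is the only operation on curves that we need.

\begin{lemma}[Perturb and twist]\label{lem:twist}
  Let $m$ be a full weight with distinct components $c_1,\dots,c_r$,
  and let $u\in W$ be integral. For every large integer $q$, the
  weight $m'=qm+u$ is full and has the following properties.
  \begin{enumerate}[label=(\roman*)]
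  \item If $\Omega(c_j,u)=0$, then $c_j$ is a component of $m'$.
  \item For any integers $n_1,\dots,n_r\geq0$, there is a full weight
    whose components are
    \[ b+\sum_{j=1}^r n_j\,|\Omega(c_j,b)|\,c_j, \]
    where $b$ runs over the components of $m'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $w=m+u/q$, so that $N_w$ is $N_{m'}$ rescaled horizontally.
  Realise the $c_j$ as disjoint core leaves in $N_m$. They stay a
  definite distance from each other and from the vertical sides of the
  rectangles. Passing from $m$ to $w$ moves these sides along $I$ by
  $O(1/q)$. So for large $q$, the leaf of $\F_w$ that starts at the
  same place on $I$ as $c_j$ runs through the same rectangles for one
  period, at positions within $O(1/q)$ of those of $c_j$. By
  \eqref{eq:period} and \eqref{eq:curve}, it returns displaced by
  \[ \pm\Omega(c_j,w)=\pm\Omega(c_j,u)/q. \]
  Tilt this leaf segment to a closed straight line $c_j'$. For large
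  $q$ the $c_j'$ are simple, disjoint and carried, and $c_j'$ has
  weight $c_j$.

  If $\Omega(c_j,u)=0$, no tilting is needed. Then $c_j'$ is a closed
  leaf, and so it is parallel to one of the core leaves of $m'$. This
  proves (i). In this case the $j$th term in (ii) is zero for every
  $b$.

  Otherwise $c_j'$ has a constant, nonvertical direction, so a lift of
  it crosses all leaves with the same sign. By \eqref{eq:curve}, a
  core leaf $b$ of $m'$ crosses $c_j'$ exactly $|\Omega(c_j,b)|$
  times. Choose disjoint thin Euclidean annuli $A_j$ around these
  $c_j'$. The core leaves cross $A_j$ in vertical segments. Replace
  each segment by the straight segment with the same endpoints that
  winds $n_j$ more times around $A_j$, in the sense that increases its
  height. This is a power of a Dehn twist, so the curves remain simple
  and disjoint. The new segments still move upwards, so the curves
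  remain carried. Each crossing adds $n_jc_j$ to the weight, and (ii)
  follows.
\end{proof}

\begin{lemma}\label{lem:lagrangian}
  The components of any full weight are among the components of a full
  weight $m$ whose components span a subspace $L$ with $L^\perp=L$.
\end{lemma}

\begin{proof}
  Among the full weights having the given curves as components, choose
  $m$ so that $L$ has maximal dimension. We have $L\subset L^\perp$,
  and $L^\perp$ is spanned by integral weights. Let $u\in L^\perp$ be
  integral. By Lemma~\ref{lem:twist}(i), for large $q$ every component
  of $m$ is a component of $qm+u$. By maximality, all components of
  $qm+u$ lie in $L$. Hence $qm+u\in L$, and so $u\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:config}]
  If $L^\perp=L$, then $K\subset L$, and \eqref{eq:rank} gives
  $\dim L/K=\dim W/L=k$. So Lagrangian configurations exist by
  Lemma~\ref{lem:lagrangian}.

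  Now let $(c_1,\dots,c_k)$ and $\ell$ be given. By the same lemma,
  extend the tuple to the list $c_1,\dots,c_r$ of components of a full
  weight $m$, spanning $L=L^\perp$. As $c_1,\dots,c_k$ are independent
  modulo $K$, there are integral weights $u_1,\dots,u_k$ such that the
  matrix $(\Omega(c_j,u_i))_{i,j\leq k}$ is diagonal and invertible.

  Apply Lemma~\ref{lem:twist} to $m_i=qm+u_i$ with $q$ large. The
  curves $c_j$ with $j\leq k$ and $j\neq i$ are components of $m_i$.
  Since $\Omega(c_i,m_i)\neq0$, some component $b_i$ of $m_i$ has
  $\Omega(c_i,b_i)\neq0$. The matrix $(\Omega(c_j,b_i))_{i,j\leq k}$
  is then also diagonal and invertible. So the $b_i$ are independent
  modulo $L$, and
  \begin{equation}\label{eq:span}
    W=\operatorname{span}(c_1,\dots,c_r,b_1,\dots,b_k).
  \end{equation}

  For $i\leq k$ and $n\in\mathbb Z_{\geq0}^r$ put
  \[ b_i(n)=b_i+\sum_{j=1}^r n_j\,|\Omega(c_j,b_i)|\,c_j. \]
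  We claim that these curves span $W$. Their span contains every
  $b_i$, and every $c_j$ that pairs nontrivially with some $b_i$. A
  curve $c_j$ orthogonal to all the $b_i$ would lie in $K$ by
  \eqref{eq:span}, contrary to Lemma~\ref{lem:transversal}(i). Thus
  the span contains all the $c_j$, and the claim follows from
  \eqref{eq:span}.

  Consequently $\ell(b_i(n))\neq0$ for some $i$ and $n$. Let
  $n_i\to\infty$, keeping the other entries of $n$ fixed, and write
  $b=b_i(n)$. Then $\bar b\to\bar c_i$. Also $\ell(b)$ is an affine
  function of $n_i$ that is not identically zero, so it is eventually
  nonzero. By Lemma~\ref{lem:twist}(ii), $b$ and the $c_j$ with
  $j\leq k$, $j\neq i$ are components of one full weight, because
  twisting does not change these $c_j$. They are independent modulo
  $K$ once $\bar b$ is close enough to $\bar c_i$.
\end{proof}

\section{Realising Measures}\label{sec:measures}

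It remains to pass from curves to measures. By (A) and
Theorem~\ref{thm:upper}, the following statement completes the proof
of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:realise}
  There is a positive weight $w$ such that $\F_w$ has no connections
  and has $k$ linearly independent transverse measures.
\end{thm}

\begin{proof}
  Let $X\subset W^k$ be the closure of the set of tuples
  $(\bar c_1,\dots,\bar c_k)$ coming from Lagrangian configurations.
  It is compact and nonempty. The linearly independent tuples form a
  dense open subset of $X$. By Theorem~\ref{thm:config}, so do the
  tuples on which a given nonzero functional does not vanish
  identically. There are countably many rational functionals, so
  Baire's theorem gives a linearly independent tuple
  $(v_1,\dots,v_k)\in X$ whose span lies in no rational hyperplane.

  Each rational hyperplane meets this span in a proper subspace. We
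  can therefore choose $t_1,\dots,t_k>0$ so that
  \[ w=t_1v_1+\dots+t_kv_k \]
  lies in no rational hyperplane. The entries of $w$ are nonnegative.
  None is zero, since $v\mapsto v(e)$ is a nonzero rational functional
  on $W$. So $w$ is positive, and $\F_w$ has no connections by
  Lemma~\ref{lem:transversal}(ii).

  We finish by showing that each $t_iv_i$ is the weight of a
  transverse measure on $\F_w$. Choose Lagrangian configurations
  $(c_1^n,\dots,c_k^n)$ with $\bar c_i^{\,n}\to v_i$. The weights
  $w_n=\sum_it_i\bar c_i^{\,n}$ converge to $w$, and so are eventually
  positive. The curves $c_1^n,\dots,c_k^n$ are disjoint, and
  thickening them decomposes $N_{w_n}$ into $k$ annuli of closed
  leaves, with weights $t_i\bar c_i^{\,n}$.

  Parametrise $I$ by width from a fixed endpoint, as an interval in
  $\R$. Let $f_i^n\colon\R\to\{0,1\}$ be the indicator function of the
  part of $I$ in the $i$th annulus. Each rectangle $e$ of $N_{w_n}$
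  defines an isometry between its two horizontal sides. This isometry
  preserves $f_i^n\,dx$, and both sides have mass
  $t_i\bar c_i^{\,n}(e)$. Pass to a subsequence along which each
  $f_i^n$ converges weak-$*$ in $L^\infty(\R)$ to some $f_i\geq0$.
  The horizontal sides and the isometries converge to those of $N_w$,
  and the densities are uniformly bounded, so both properties pass to
  the limit. Hence $f_i\,dx$ defines a transverse measure on $\F_w$
  with weight $t_iv_i$. These $k$ measures are linearly independent
  because their weights are.
\end{proof}

\end{document}
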